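\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Chaotic Vlasov equations without anisotropic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaubet, Han-Kwan and Rivi\`ere proved that, on a closed manifold with Anosov geodesic flow, small solutions of the Vlasov equation with a smooth interaction kernel relax to equilibrium exponentially fast when the initial velocities are bounded away from zero. We give a short proof of their theorem. Its only nonelementary input is the exponential mixing of the unperturbed geodesic flow for $\CC^1$ observables. The microlocal analysis of the original proof is replaced by one non-stationary phase lemma, proved by integrating by parts in the space of orbit segments. The argument also shows that $2n+2$ derivatives suffice in dimension $n$, and that smoother data relax at any rate below the linear mixing rate.
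\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth, closed, connected Riemannian manifold $(\Sigma,\mathrm g)$ of dimension $n\geqslant2$ whose geodesic flow is Anosov, for instance one of negative sectional curvature. The phase space $M=\rT^*\Sigma$ carries the Liouville measure $\rL$, the Poisson bracket $\{\cdot,\cdot\}$ and the kinetic energy $\rH(x,\xi)=\frac12|\xi|_x^2$. This article concerns the Vlasov equation
\begin{equation}\label{eq:vlasov}
\partial_tu+\{\rH+\Phi(u),u\}=0,\qquad u|_{t=0}=u_0,
\end{equation}
for a real function $u$, with the self-consistent potential
\[
\Phi(u)(x)=\int_MK(x,y)\,u(y,\eta)\,\dd\rL(y,\eta).
\]
The kernel $K\in\CC^\infty(\Sigma\times\Sigma,\R)$ has mean zero in its second variable:
\begin{equation}\label{eq:meanzero}
\int_\Sigma K(x,y)\,\dd\mathrm{vol}_{\mathrm g}(y)=0,\qquad x\in\Sigma.
\end{equation}
We prove the following statement, in which $\vartheta_1>0$ is the mixing rate of the geodesic flow, recalled in Theorem~\ref{t:liverani} below.

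\begin{theo}\label{t:main}
Fix an integer $N_0$ and a real number $\vartheta_0$ such that
\[
N_0\geqslant2n+2,\qquad 0<\vartheta_0<\frac{N_0-2n-1}{N_0+1}\,\vartheta_1.
\]
Given $K$ as above and $0<r_0<1$, there exist $C,\varepsilon>0$ and constants $(C_N)_{N\geqslant0}$ with the following property. Assume that
\[
\|u_0\|_{\CC^{N_0}}\leqslant\varepsilon,\qquad\supp u_0\subset\{r_0<|\xi|_x<r_0^{-1}\}.
\]
Then \eqref{eq:vlasov} has exactly one solution $u\in\CC^1(\R,L^1(M))$, and there are $h_{\pm\infty}\in L^\infty_{\mathrm{comp}}(\R_{>0})$ such that, for all $t\geqslant0$, $\psi\in\CC_c^\infty(M)$ and $N\geqslant0$,
\begin{gather}
\left|\int_M\bigl(u(\pm t)-h_{\pm\infty}\circ\rH\bigr)\,\psi\,\dd\rL\right|\leqslant Ce^{-\vartheta_0r_0t}\|\psi\|_{\CC^{N_0}}\|u_0\|_{\CC^{N_0}},\label{eq:main1}\\
\|\Phi(u(\pm t))\|_{\CC^N}\leqslant C_Ne^{-\vartheta_0r_0t}\|u_0\|_{\CC^{N_0}}.\label{eq:main2}
\end{gather}
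\end{theo}

The choice $N_0=2n+2$, $\vartheta_0=\vartheta_1/(2n+4)$ depends on $(\Sigma,\mathrm g)$ alone. Theorem~\ref{t:main} therefore contains the main result of Chaubet, Han-Kwan and Rivi\`ere \cite[Theorem~1.1]{CHR}, which asserts the same conclusions for some $N_0$ and $\vartheta_0$ independent of $K$ and $r_0$. Our contribution is the proof. The explicit range of parameters is a by-product.

\subsection{Exponential mixing as the only input}
Let $\varphi_t$ be the geodesic flow, $M_1$ the unit cotangent bundle and $\rL_1$ the Liouville probability measure on $M_1$. The restriction of $\varphi_t$ to $M_1$ is a contact Anosov flow. Building on the work of Dolgopyat \cite{Do98}, Liverani proved that such flows mix exponentially fast; see \cite[Theorem~2.4]{Li} and the formula that follows it.

\begin{theo}[Liverani]\label{t:liverani}
There are $C,\vartheta_1>0$ such that, for all $v,w\in\CC^1(M_1)$ and $t\geqslant0$,
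\[
\left|\int_{M_1}v\,(w\circ\varphi_t)\,\dd\rL_1-\int_{M_1}v\,\dd\rL_1\int_{M_1}w\,\dd\rL_1\right|\leqslant Ce^{-\vartheta_1t}\|v\|_{\CC^1}\|w\|_{\CC^1}.
\]
\end{theo}

Some input of this kind is unavoidable, since for $K=0$ Theorem~\ref{t:main} is itself a statement of exponential mixing. The proof in \cite{CHR} needs a finer one, namely the resolvent bounds of Nonnenmacher and Zworski \cite{NZ} in the anisotropic Sobolev spaces of Faure and Sj\"ostrand \cite{FS}. It constructs two families of such spaces over $M$, compares them by pseudodifferential calculus, and propagates one of the norms by an energy estimate of time-dependent order based on the sharp G\aa rding inequality. None of these steps appears below. Besides Theorem~\ref{t:liverani}, we use linear algebra, integration by parts, Plancherel's formula and Gronwall's lemma. We need no invariant manifolds, and no regularity of the Anosov splitting beyond continuity.

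\subsection{Earlier work and borrowed ideas}
The outer layer of our proof follows \cite{CHR}: one subtracts the average over each energy layer, writes Duhamel's formula, applies a bilinear estimate, and keeps the support away from the null section by a bootstrap. Reducing the problem to a Volterra inequality for the potential is also standard in the theory of Landau damping \cite{MV,FR}. For Anosov diffeomorphisms with mean-field coupling, relaxation was proved by Bahsoun, Liverani and S\'elley \cite{BLS}, again with anisotropic spaces.

What differs here is the bilinear estimate (Proposition~\ref{p:bilinear}) and its proof. It is a bound of linear response type, in the line of Ruelle \cite{Ru} and Dolgopyat \cite{Do04}. It rests on the fact that functions transported from the past and from the future oscillate in different cones of frequencies. The same fact underlies anisotropic spaces \cite{BKL,FS}, and it is used in local Fourier form by Baladi and Tsujii \cite{BT}. To establish it uniformly in time we combine three known devices. The first is the description of hyperbolicity by indefinite quadratic forms, due to Lewowicz \cite{Le}. The second is its description by the solvability of the linearized orbit equation, which goes back to Mather \cite{Mat}. The third is integration by parts along the least-norm solution of a linear system, as in Malliavin's calculus \cite{Mal}. Least-norm solutions of the linearized orbit equation also appear in the least squares shadowing method \cite{WHB}.

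\subsection{Further questions}
We do not address the two problems left open in \cite{CHR}, namely Poisson kernels and data that meet the null section. Smoothness of $K$ makes the characteristic flow a small smooth perturbation of $\varphi_t$ on time intervals of fixed length, and the support condition makes the hyperbolicity uniform. Both properties are essential below.

\subsection{Organization of the article}
Section~\ref{s:toy} presents the idea on a linear example and is not used afterwards. Section~\ref{s:escape} fixes the notation and encodes the Anosov property in two quadratic forms. Section~\ref{s:bilinear}, the core of the article, proves the bilinear estimate. Existence and uniqueness are treated in Section~\ref{s:global}, and the proof of Theorem~\ref{t:main} is completed in Section~\ref{s:stability}.

\section{The scheme of proof on a toy model}\label{s:toy}

Duhamel's formula leads to integrals $\int f\,Vg$. Here $f$ is the solution at time $s$, $g$ is a test function of mean zero transported by the free flow for a time $\tau$, and $V$ is the force field. We want decay in $\tau$, uniformly in $s$, although both $f$ and $g$ have exponentially large derivatives.

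Suppose that the dynamics is a hyperbolic automorphism $A$ of $\mathbb T^2$, with unstable and stable unit vectors $e_{\mathrm u}$ and $e_{\mathrm s}$. Let $f=v\circ A^{-s}$ and $g=\psi\circ A^\tau$, with $v,\psi$ smooth and $\int\psi=0$. The derivatives of $f$ along $e_{\mathrm u}$ and those of $g$ along $e_{\mathrm s}$ stay bounded. For a smooth function $b$, the Fourier coefficients thus satisfy
\[
|\widehat{bf}(\zeta)|\leqslant C(1+|\zeta\cdot e_{\mathrm u}|)^{-k},\qquad|\widehat g(\zeta)|\leqslant C(1+|\zeta\cdot e_{\mathrm s}|)^{-k},
\]
and their product is $O(|\zeta|^{-k})$ in every direction. In Parseval's formula for $\int bf\,\partial g$, the high frequencies are therefore negligible, uniformly in $s$ and $\tau$. At low frequencies, $\widehat g(\zeta)$ is exponentially small in $\tau$ by mixing.

For a nonlinear and nonautonomous system, the vector fields that should replace $e_{\mathrm u}$ and $e_{\mathrm s}$ have no uniform smoothness as functions of the base point. They are, however, uniformly smooth functions of the \emph{whole orbit} $(z_0,\dots,z_N)$, when the $z_j$ are regarded as independent variables. We shall integrate by parts in these variables.

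\section{Quadratic escape functions}\label{s:escape}

After fixing notation and parameters, we introduce two quadratic forms on covectors, one for the future and one for the past. Each is monotone along the dynamics, and every nonzero covector makes at least one of them negative.

\subsection{Setting and notations}
We write $\langle v,w\rangle=\int_Mvw\,\dd\rL$, $X=\{\rH,\cdot\}$ and $X_\Phi=\{\Phi,\cdot\}$, so that $X$ generates $\varphi_t$. Let $\pi:M\to\Sigma$ be the projection and $r=|\xi|_x$. On $M^\times=\{r>0\}$ we use polar coordinates $(r,\omega)\in\R_{>0}\times M_1$. In these coordinates $\dd\rL$ is a constant multiple of $r^{n-1}\dd r\,\dd\rL_1$, and
\begin{equation}\label{eq:polar}
\varphi_t(r,\omega)=(r,\varphi_{rt}(\omega)).
\end{equation}
We set
\[
\bQ\psi(r,\omega)=\int_{M_1}\psi(r,\cdot)\,\dd\rL_1,\qquad\bP\psi=\psi-\bQ\psi.
\]

Given a potential $\Phi(t)\in\CC^2(\Sigma)$ depending continuously on $t$, we denote by $\Psi_{t,s}$ the flow of $X+X_{\Phi(\cdot)}$ from time $s$ to time $t$. It preserves $\rL$. Since $X\rH=0$ and $|X_\Phi\rH|\leqslant r|\dd\Phi|$,
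\begin{equation}\label{eq:drift}
|r(\Psi_{t,s}(z))-r(z)|\leqslant\left|\int_s^t\|\dd\Phi(t')\|_{L^\infty}\,\dd t'\right|.
\end{equation}
In particular, trajectories do not blow up.

The Anosov property means that there are $C,\lambda>0$ and a continuous invariant splitting $\rT M_1=\R X_1\oplus E_{\mathrm s}\oplus E_{\mathrm u}$, where $X_1=X|_{M_1}$, such that
\[
\|\dd\varphi_t|_{E_{\mathrm s}}\|+\|\dd\varphi_{-t}|_{E_{\mathrm u}}\|\leqslant Ce^{-\lambda t},\qquad t\geqslant0.
\]
Using polar coordinates, we split $\rT M^\times=E^+\oplus E^-$, with
\[
E^+=E_{\mathrm u},\qquad E^-=\R\partial_r\oplus\R X_1\oplus E_{\mathrm s}.
\]
By \eqref{eq:polar} we have $\dd\varphi_t(\partial_r)=\partial_r+tX_1$, and both bundles are invariant.

Finally, we embed $M$ in some $\R^d$ and measure tangent vectors with the Euclidean norm. Let $\Omega\subset\R^d$ be a tubular neighborhood of $M^\times$ and $p:\Omega\to M^\times$ the normal retraction. For $z\in M^\times$, the map $\dd p(z)$ is the orthogonal projection onto $\rT_zM$.

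\subsection{Choice of the parameters}
Let $N_0$, $\vartheta_0$ and $r_0$ be as in Theorem~\ref{t:main}, and put
\[
k=N_0,\qquad\beta=\frac{k-2n-1}{k+1}.
\]
As $\vartheta_0<\beta\vartheta_1$, we can fix $0<\delta<r_0/4$ and $0<\gamma<\lambda r_0/4$ so small that
\begin{equation}\label{eq:sigma}
\sigma:=\beta\vartheta-k\gamma>\vartheta_0r_0,\qquad\text{where }\vartheta:=\vartheta_1(r_0-2\delta).
\end{equation}
We work in the compact shells
\[
S_j=\{r_0-j\delta\leqslant r\leqslant r_0^{-1}+j\delta\}\subset M^\times,\qquad j=0,1,2,3,
\]
and write $\|\cdot\|_\ell$ for the $\CC^\ell$ norm on $S_3$ of a function, a vector field or an $\R^d$-valued map. Unless stated otherwise, constants depend only on $(\Sigma,\mathrm g)$, $K$ and the choices just made.

Applying Theorem~\ref{t:liverani} on each energy layer and using \eqref{eq:polar}, we get
\begin{equation}\label{eq:mixing}
|\langle v,(\bP\psi)\circ\varphi_\tau\rangle|\leqslant Ce^{-\vartheta\tau}\|v\|_1\|\psi\|_1\qquad\text{if }\tau\geqslant0\text{ and }\supp v\subset S_2.
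\end{equation}
On $S_3$ we have $\|\dd\varphi_t|_{E^-}\|\leqslant C(1+t)$ and $\|\dd\varphi_{-t}|_{E^+}\|\leqslant Ce^{-\lambda r_0t/4}$ for $t\geqslant0$. We may thus fix $T>0$ so large that, on $S_3$ and for both signs,
\begin{equation}\label{eq:hyperbolic}
\begin{aligned}
|e^{\mp\gamma T}\dd\varphi_{\pm T}\,v|&\leqslant\tfrac12|v|&&\text{for }v\in E^\mp,\\
|e^{\mp\gamma T}\dd\varphi_{\pm T}\,v|&\geqslant2|v|&&\text{for }v\in E^\pm.
\end{aligned}
\end{equation}
The second line follows from the first by inversion. The weight $e^{\mp\gamma T}$ has made the two neutral directions hyperbolic, and they will need no separate treatment.

\subsection{Two quadratic forms}
For $z\in S_3$, let $\Pi_z^+$, $\Pi_z^-$ and $\Pi_z^\perp$ be the orthogonal projections of $\R^d$ onto $E^+(z)$, $E^-(z)$ and $(\rT_zM)^\perp$. Define
\[
q_z^\pm(\eta)=|\Pi_z^\pm\eta|^2-2|\Pi_z^\mp\eta|^2-|\Pi_z^\perp\eta|^2,\qquad\eta\in\R^d.
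\]
These forms are continuous in $z$. We never differentiate them.

\begin{lemm}\label{l:forms}
There are $c,\varepsilon_0>0$ such that, for all $z\in S_3$ and $\eta\in\R^d$,
\begin{equation}\label{eq:sum}
q_z^+(\eta)+q_z^-(\eta)\leqslant-4c|\eta|^2,
\end{equation}
and such that, if $F:M\to M$ is smooth, $\|F-\varphi_{\pm T}\|_1\leqslant\varepsilon_0$ and $F(z)\in S_3$, then
\begin{equation}\label{eq:monotone}
q_z^\pm\bigl(e^{\mp\gamma T}A^\top\eta\bigr)-q_{F(z)}^\pm(\eta)\geqslant c|\eta|^2,\qquad\text{where }A=\dd(F\circ p)(z).
\end{equation}
\end{lemm}

\begin{proof}
The ranges of the three projections span $\R^d$. By compactness there is $c>0$ with $|\Pi_z^+\eta|^2+|\Pi_z^-\eta|^2+|\Pi_z^\perp\eta|^2\geqslant4c|\eta|^2$ on $S_3$, which gives \eqref{eq:sum}.

Suppose that $F=\varphi_{\pm T}$, and put $z'=F(z)$ and $\eta'=e^{\mp\gamma T}A^\top\eta$. The matrix $A$ vanishes on $(\rT_zM)^\perp$ and maps $E^+(z)$, $E^-(z)$ onto $E^+(z')$, $E^-(z')$. The length of the projection of $\eta$ onto a subspace is the norm of the linear form $v\mapsto\eta\cdot v$ on that subspace. Hence \eqref{eq:hyperbolic} yields
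\[
|\Pi_z^\pm\eta'|\geqslant2|\Pi_{z'}^\pm\eta|,\qquad|\Pi_z^\mp\eta'|\leqslant\tfrac12|\Pi_{z'}^\mp\eta|,\qquad\Pi_z^\perp\eta'=0.
\]
The left-hand side of \eqref{eq:monotone} is then at least
\[
3|\Pi_{z'}^\pm\eta|^2+\tfrac32|\Pi_{z'}^\mp\eta|^2+|\Pi_{z'}^\perp\eta|^2\geqslant4c|\eta|^2.
\]
For $|\eta|=1$ and bounded $A$, that left-hand side is a uniformly continuous function of $(z,F(z),A,\eta)$. So \eqref{eq:monotone} holds if $\varepsilon_0$ is small.
\end{proof}

\subsection{Adapted charts}
By a chart we mean a map $\kappa:U\to M\subset\R^d$, where $U\subset\R^{2n}$ is an open ball, that extends to an embedding of a neighborhood of $\overline U$. For $\zeta\in\R^{2n}$ and $y\in U$, let $\zeta^\sharp(y)$ be the unique vector of $\rT_{\kappa(y)}M$ such that $\dd\kappa(y)^\top\zeta^\sharp(y)=\zeta$.

\begin{defi}
A chart is \emph{adapted} if $\kappa(U)\subset S_2$ and $\R^{2n}=\Gamma^+\cup\Gamma^-$, where
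\[
\Gamma^\pm=\bigl\{\zeta\in\R^{2n}\ :\ q^\pm_{\kappa(y)}(\zeta^\sharp(y))\leqslant-c|\zeta^\sharp(y)|^2\text{ for all }y\in U\bigr\}.
\]
\end{defi}

\begin{lemm}\label{l:charts}
The shell $S_1$ is covered by finitely many adapted charts.
\end{lemm}

\begin{proof}
Take a chart centered at a given point of $S_1$, with image in $S_2$. The two ratios $q^\pm_{\kappa(y)}(\zeta^\sharp(y))/|\zeta^\sharp(y)|^2$ are continuous in $y$, uniformly in $\zeta\neq0$. At the center, for each $\zeta$, one of them is at most $-2c$ by \eqref{eq:sum}. The chart thus becomes adapted when $U$ is shrunk, and we conclude by compactness.
\end{proof}

\section{Oscillatory integrals along the perturbed dynamics}\label{s:bilinear}

We first state the bilinear estimate on which the nonlinear argument relies. We then prove a non-stationary phase lemma, and deduce the estimate by applying this lemma once to the past and once to the future.

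\subsection{A bilinear estimate}

\begin{prop}\label{p:bilinear}
There are $C,\varepsilon_1>0$ with the following property. Let $s\geqslant0$, and let $\Phi\in\CC^0([0,s],\CC^\infty(\Sigma))$ satisfy
\begin{equation}\label{eq:admissible}
\sup_{0\leqslant t\leqslant s}\|\Phi(t)\|_{\CC^{k+2}}\leqslant\varepsilon_1,\qquad\int_0^s\|\dd\Phi(t)\|_{L^\infty}\,\dd t\leqslant\delta.
\end{equation}
Then, for all $v\in\CC^k(M)$ supported in $S_0$, all $\psi\in\CC^\infty(M)$, all smooth vector fields $V$ on $M$ and all $\tau\geqslant0$,
\[
\bigl|\bigl\langle v\circ\Psi_{0,s},\,V\bigl((\bP\psi)\circ\varphi_\tau\bigr)\bigr\rangle\bigr|\leqslant Ce^{-\sigma\tau}\|v\|_k\|V\|_k\|\psi\|_k.
\]
\end{prop}

The right-hand side does not depend on $s$. For this reason we shall not have to propagate any norm of the solution of \eqref{eq:vlasov}.

\subsection{Non-stationary phase in the space of orbits}

\begin{lemm}\label{l:phase}
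Fix an adapted chart $\kappa:U\to M$, a sign $\pm$ and $B>0$, and put $\nu=e^{\pm\gamma T}$. Let $N\geqslant0$, and let $F_1,\dots,F_N:M\to M$ be smooth maps such that, for each $j$,
\[
\|F_j-\varphi_{\pm T}\|_1\leqslant\varepsilon_0,\qquad\|F_j\|_{k+1}\leqslant B,\qquad F_j\circ\dots\circ F_1(S_2)\subset S_3.
\]
Then, for all $b\in\CC_c^k(U)$, $w\in\CC^k(M^\times)$ and $\zeta\in\Gamma^\pm\setminus\{0\}$,
\[
\left|\int_Ue^{-i\zeta\cdot y}\,b(y)\,w\bigl(F_N\circ\dots\circ F_1\circ\kappa(y)\bigr)\,\dd y\right|\leqslant C\,\Biggl(\frac1{|\zeta|}\sum_{j=0}^N\nu^j\Biggr)^{k}\|b\|_{\CC^k}\|w\|_k.
\]
The constant $C$ depends on $\kappa$ and $B$, but not on $N$, the maps $F_j$, or $\zeta$.
\end{lemm}

\begin{proof}
Let $\mathcal Z=U\times\Omega^N$. It is an open subset of a Euclidean space, whose points we write $\bz=(z_0,\dots,z_N)$. Put $p_0=\kappa$, and for $1\leqslant j\leqslant N$ put $p_j=p$ and $G_j=F_j\circ p_{j-1}$. The orbit of $y\in U$ is the point
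\[
\iota(y)=\bigl(y,\ G_1(y),\ G_2\circ G_1(y),\ \dots,\ G_N\circ\dots\circ G_1(y)\bigr)\in\mathcal Z.
\]
The integral to be estimated is $I(W_0)$, where
\[
I(W)=\int_Ue^{-i\zeta\cdot y}\,W(\iota(y))\,\dd y,\qquad W_0(\bz)=b(z_0)\,w(p_N(z_N)).
\]
Note that $W_0$ involves no long composition.

\smallskip
\noindent\emph{Step 1: a divergence identity.}
Let $Z=(Z_0,\dots,Z_N)$ be a $\CC^1$ vector field on $\mathcal Z$, possibly complex, such that at every point of $\mathcal Z$
\begin{equation}\label{eq:linearized}
Z_j=\dd G_j(z_{j-1})\,Z_{j-1},\qquad1\leqslant j\leqslant N.
\end{equation}
We claim that
\begin{equation}\label{eq:div}
(\dv Z)\circ\iota=\dv(Z_0\circ\iota)\qquad\text{on }U.
\end{equation}
Indeed, the triangular map
\[
\Theta(\bz)=\bigl(z_0,\ z_1-G_1(z_0),\ \dots,\ z_N-G_N(z_{N-1})\bigr)
\]
is a diffeomorphism onto its image with Jacobian $1$, so it preserves divergences. By \eqref{eq:linearized} it sends $Z$ to $(Z_0\circ\Theta^{-1},0,\dots,0)$. The divergence of this field involves only derivatives in the first variable. Evaluating it at $(y,0,\dots,0)=\Theta(\iota(y))$ gives \eqref{eq:div}.

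\smallskip
\noindent\emph{Step 2: the linearized orbit equation is uniformly solvable.}
Put $\zeta_*=\zeta/|\zeta|$. For $\bz\in\mathcal Z$, define a linear map $\Lambda=\Lambda(\bz)$ from $\R^{2n}\times(\R^d)^N$ to $\R\times(\R^d)^N$ by
\[
\Lambda(v_0,\dots,v_N)=\Bigl(\zeta_*\cdot v_0,\ \bigl(v_j-\nu^{-1}\dd G_j(z_{j-1})v_{j-1}\bigr)_{1\leqslant j\leqslant N}\Bigr).
\]
It is onto, since one can solve for $v_0,v_1,\dots$ in turn. So $\Lambda\Lambda^\top$ is invertible everywhere on $\mathcal Z$. We show that, for the Euclidean operator norm,
\begin{equation}\label{eq:inverse}
\|(\Lambda\Lambda^\top)^{-1}\|\leqslant C\qquad\text{on }\iota(U).
\end{equation}

Let $\bz=\iota(y)$. The points $m_j=p_j(z_j)$ lie in $S_3$ and satisfy $m_j=F_j(m_{j-1})$. Write $q_j=q^\pm_{m_j}$ and $A_j=\dd(F_j\circ p)(m_{j-1})$. Then $\dd G_1(z_0)=A_1\,\dd\kappa(y)$, and $\dd G_j(z_{j-1})=A_j$ for $j\geqslant2$. Given $(a,\eta_1,\dots,\eta_N)\in\R\times(\R^d)^N$, set
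\[
\eta_0=a\,\zeta_*^\sharp(y),\qquad\rho_j=\eta_j-\nu^{-1}A_{j+1}^\top\eta_{j+1}\quad(0\leqslant j<N),\qquad\rho_N=\eta_N,
\]
so that
\[
\Lambda^\top(a,\eta_1,\dots,\eta_N)=\bigl(\dd\kappa(y)^\top\rho_0,\ \rho_1,\ \dots,\ \rho_N\bigr).
\]
The assumption $\zeta\in\Gamma^\pm$, inequality \eqref{eq:monotone} and the definition of $\rho_N$ give respectively
\begin{align*}
-q_0(\eta_0)&\geqslant c|\eta_0|^2,\\
q_j(\eta_j-\rho_j)-q_{j+1}(\eta_{j+1})&\geqslant c|\eta_{j+1}|^2\qquad(0\leqslant j<N),\\
q_N(\eta_N-\rho_N)&=0.
\end{align*}
Adding these relations, we obtain
\[
c\sum_{j=0}^N|\eta_j|^2\leqslant\sum_{j=0}^N\bigl(q_j(\eta_j-\rho_j)-q_j(\eta_j)\bigr)\leqslant C\sum_{j=0}^N\bigl(|\eta_j||\rho_j|+|\rho_j|^2\bigr).
\]
By Young's inequality, $\sum|\eta_j|^2\leqslant C\sum|\rho_j|^2$. Moreover $|a|\leqslant C|\eta_0|$, and $|\rho_0|\leqslant C|\dd\kappa(y)^\top\rho_0|$ because $\rho_0\in\rT_{m_0}M$. Thus $\Lambda^\top$ is bounded below by a positive constant, which is \eqref{eq:inverse}.

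\smallskip
\noindent\emph{Step 3: the least-norm solution.}
Define smooth vector fields on $\mathcal Z$ by
\[
(v_0,\dots,v_N)=\Lambda^\top(\Lambda\Lambda^\top)^{-1}(1,0,\dots,0),\qquad Y=(v_0,\ \nu v_1,\ \dots,\ \nu^Nv_N).
\]
Then $Y$ satisfies \eqref{eq:linearized} and $\zeta\cdot Y_0=|\zeta|$ on all of $\mathcal Z$. Let $\partial^\alpha$ be a product of at most $k$ coordinate derivatives on $\mathcal Z$. On $\iota(U)$, the matrix $\partial^\alpha\Lambda$ is block bidiagonal with bounded blocks, because $\|F_j\|_{k+1}\leqslant B$. Its operator norm is therefore bounded independently of $N$. By Leibniz's rule and the formula $\partial(D^{-1})=-D^{-1}(\partial D)D^{-1}$, the matrix $\partial^\alpha\bigl(\Lambda^\top(\Lambda\Lambda^\top)^{-1}\bigr)$ is a sum of products of such matrices, of their transposes and of $(\Lambda\Lambda^\top)^{-1}$. The numbers of terms and of factors are bounded in terms of $k$. Hence, by \eqref{eq:inverse},
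\begin{equation}\label{eq:Y}
|\partial^\alpha Y_j|\leqslant C\nu^j\qquad\text{on }\iota(U),\quad|\alpha|\leqslant k,\quad0\leqslant j\leqslant N.
\end{equation}

\smallskip
\noindent\emph{Step 4: integration by parts.}
Let $W\in\CC^1(\mathcal Z)$ vanish whenever $z_0\notin\supp b$, and put
\[
\mathcal DW=\dv(WY)=\sum_{j=0}^N\dv_{z_j}(WY_j).
\]
The field $Z=e^{-i\zeta\cdot z_0}WY$ satisfies \eqref{eq:linearized}, and $\dv Z=e^{-i\zeta\cdot z_0}(\mathcal DW-i|\zeta|W)$. Since $Z_0\circ\iota$ has compact support in $U$, integrating \eqref{eq:div} gives $I(\mathcal DW)=i|\zeta|\,I(W)$. Therefore
\[
|I(W_0)|=|\zeta|^{-k}\,|I(\mathcal D^kW_0)|.
\]
Set $[W]_\ell=\max_{|\alpha|\leqslant\ell}\sup_{\iota(U)}|\partial^\alpha W|$. By \eqref{eq:Y}, for $W$ of class $\CC^\ell$ with $1\leqslant\ell\leqslant k$,
\[
[\mathcal DW]_{\ell-1}\leqslant C\,\Biggl(\sum_{j=0}^N\nu^j\Biggr)[W]_\ell.
\]
As $|I(W)|\leqslant C[W]_0$ and $[W_0]_k\leqslant C\|b\|_{\CC^k}\|w\|_k$, the lemma follows.
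\end{proof}

\subsection{Proof of Proposition~\ref{p:bilinear}}
We may assume that $v$, $V$ and $\psi$ are real and that $\|v\|_k=\|V\|_k=\|\psi\|_k=1$. Put
\[
f=v\circ\Psi_{0,s},\qquad g=(\bP\psi)\circ\varphi_\tau.
\]
By \eqref{eq:drift} and \eqref{eq:admissible}, for $t,t'\in[0,s]$ the map $\Psi_{t',t}$ sends $S_0$ into $S_1$ and $S_2$ into $S_3$. In particular $\supp f\subset S_1$. By Gronwall's lemma applied to the variational equations, if $\varepsilon_1\leqslant1$, the maps $\Psi_{t',t}$ and $\varphi_{t'-t}$ with $|t'-t|\leqslant T$ are bounded in $\|\cdot\|_{k+1}$ by a constant $B$, and $\|\Psi_{t-T,t}-\varphi_{-T}\|_1\leqslant C\varepsilon_1$. We fix $\varepsilon_1\leqslant1$ so that this last bound is at most $\varepsilon_0$.

Choose a partition of unity on $S_1$ subordinate to the charts of Lemma~\ref{l:charts}. It turns $\langle f,Vg\rangle$ into a sum of a fixed number of terms
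\[
\int_Ub\,(f\circ\kappa)\ \partial_{y_l}\bigl(\chi\,(g\circ\kappa)\bigr)\,\dd y.
\]
Here $\kappa$ is adapted, $b\in\CC_c^\infty(U)$ satisfies $\|b\|_{\CC^k}\leqslant C$, and $\chi\in\CC_c^\infty(U)$ is a fixed real function equal to $1$ near $\supp b$. Let $\widehat f$ and $\widehat g$ denote the Fourier transforms of $b\,(f\circ\kappa)$ and $\chi\,(g\circ\kappa)$. By Plancherel's formula, it is enough to prove that
\begin{equation}\label{eq:goal}
\int_{\R^{2n}}|\zeta|\,|\widehat f(\zeta)|\,|\widehat g(\zeta)|\,\dd\zeta\leqslant Ce^{-\sigma\tau}.
\end{equation}
Since $f$ and $g$ are bounded on $S_2$, we have $|\widehat f|+|\widehat g|\leqslant C$. We use three further bounds.

\smallskip
\noindent\emph{Mixing.} The number $\widehat g(\zeta)$ is the pairing of $g$ with a function supported in $S_2$ whose $\CC^1$ norm is $O(1+|\zeta|)$. By \eqref{eq:mixing},
\[
|\widehat g(\zeta)|\leqslant C(1+|\zeta|)\,e^{-\vartheta\tau},\qquad\zeta\in\R^{2n}.
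\]

\noindent\emph{The past.} Apply Lemma~\ref{l:phase} with the sign $-$ and
\[
N=\lfloor s/T\rfloor,\qquad F_j=\Psi_{s-jT,\,s-(j-1)T},\qquad w=v\circ\Psi_{0,s-NT}.
\]
We have $f=w\circ F_N\circ\dots\circ F_1$, $\|w\|_k\leqslant C$ and $\sum_{j\geqslant0}e^{-\gamma Tj}\leqslant C$. Hence
\[
|\widehat f(\zeta)|\leqslant C|\zeta|^{-k},\qquad\zeta\in\Gamma^-\setminus\{0\}.
\]

\noindent\emph{The future.} Apply Lemma~\ref{l:phase} with the sign $+$, with $\chi$ in place of $b$, and with
\[
N=\lfloor\tau/T\rfloor,\qquad F_j=\varphi_T,\qquad w=(\bP\psi)\circ\varphi_{\tau-NT}.
\]
Now $\|w\|_k\leqslant C$ and $\sum_{j=0}^Ne^{\gamma Tj}\leqslant Ce^{\gamma\tau}$. Hence
\[
|\widehat g(\zeta)|\leqslant Ce^{k\gamma\tau}|\zeta|^{-k},\qquad\zeta\in\Gamma^+\setminus\{0\}.
\]

Since $\Gamma^+\cup\Gamma^-=\R^{2n}$, the last two bounds give $|\widehat f(\zeta)\,\widehat g(\zeta)|\leqslant Ce^{k\gamma\tau}|\zeta|^{-k}$ for all $\zeta\neq0$. We use this for $|\zeta|>R$ and the mixing bound for $|\zeta|\leqslant R$, where $R=e^{\vartheta\tau/(k+1)}$. As $k>2n+1$, the integral in \eqref{eq:goal} is at most
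\[
CR^{2n+2}e^{-\vartheta\tau}+Ce^{k\gamma\tau}R^{2n+1-k}=C\bigl(1+e^{k\gamma\tau}\bigr)e^{-\beta\vartheta\tau}\leqslant2Ce^{-\sigma\tau}.
\]
This proves the proposition.\qed

\section{Global existence}\label{s:global}

For completeness we include the classical fixed point argument for smooth kernels (see \cite{Dob} for the Euclidean case). Equation \eqref{eq:vlasov} is understood in the sense of distributions.

\begin{prop}\label{p:global}
For $u_0\in\CC_c^1(M)$, equation \eqref{eq:vlasov} has exactly one solution $u\in\CC^1(\R,L^1(M))$. It satisfies $u(t)=u_0\circ\Psi_{0,t}$, where $\Psi$ is the flow associated with $\Phi(u)\in\CC^0(\R,\CC^\infty(\Sigma))$, and
\begin{equation}\label{eq:apriori}
\|\Phi(u(t))\|_{\CC^N}\leqslant C_N\|u_0\|_{L^1},\qquad t\in\R,\quad N\geqslant0.
\end{equation}
\end{prop}

\begin{proof}
It suffices to work on an arbitrary interval $J=[-t_1,t_1]$. For $\Phi\in\CC^0(J,\CC^2(\Sigma))$ with flow $\Psi$, set
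\[
\mathcal F\Phi(t,x)=\int_MK\bigl(x,\pi(\Psi_{t,0}(z))\bigr)\,u_0(z)\,\dd\rL(z).
\]
For every $N$, this function lies in $\CC^0(J,\CC^N(\Sigma))$ and has norm at most $C_N\|u_0\|_{L^1}$. In particular $\mathcal F$ takes its values in a fixed closed ball of $\CC^0(J,\CC^2(\Sigma))$. For $\Phi$ in this ball, \eqref{eq:drift} confines the trajectories issued from $\supp u_0$ to a fixed compact set, on which the fields $X+X_{\Phi(t)}$ are uniformly Lipschitz. For $\Phi$ and $\Phi'$ in the ball, Gronwall's lemma then gives
\[
\|\mathcal F\Phi(t)-\mathcal F\Phi'(t)\|_{\CC^2}\leqslant C_{J,u_0}\left|\int_0^t\|\Phi(s)-\Phi'(s)\|_{\CC^2}\,\dd s\right|.
\]
Some iterate of $\mathcal F$ is therefore a contraction, and $\mathcal F$ has a unique fixed point $\Phi$. The function $u(t)=u_0\circ\Psi_{0,t}$ is $\CC^1$ and compactly supported on $J\times M$. By invariance of $\rL$ we have $\Phi(u)=\mathcal F\Phi=\Phi$, so $u$ solves \eqref{eq:vlasov} and \eqref{eq:apriori} holds.

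Conversely, let $u\in\CC^1(J,L^1(M))$ be a solution, and let $\Psi$ be the flow associated with $\Phi(u)\in\CC^1(J,\CC^\infty(\Sigma))$. For $\psi\in\CC_c^\infty(M)$, the equation shows that $\langle u(s),\psi\circ\Psi_{t,s}\rangle$ does not depend on $s$. Hence $u(t)=u_0\circ\Psi_{0,t}$, and $\Phi(u)$ is the fixed point of $\mathcal F$.
\end{proof}

\section{Nonlinear exponential stability}\label{s:stability}

We now prove Theorem~\ref{t:main}. Let $u_0$ be as in its statement, let $u$ be the solution, and write $\Phi(t)=\Phi(u(t))$. The function $u(-t,x,-\xi)$ solves the same equation with initial datum $u_0(x,-\xi)$, so we only consider $t\geqslant0$.

\subsection{The bootstrap argument}
By \eqref{eq:apriori}, for $\varepsilon$ small the first condition in \eqref{eq:admissible} holds at all times. The second one holds for $s$ in the closed interval
\[
\mathcal J=\Bigl\{s\geqslant0\ :\ \int_0^s\|\dd\Phi(t)\|_{L^\infty}\,\dd t\leqslant\delta\Bigr\},
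\]
which contains $0$. By \eqref{eq:drift}, $\supp u(t)\subset S_1$ for $t\in\mathcal J$. Set
\[
\mathcal E(t)=e^{-\sigma t}+\int_0^te^{-\sigma(t-s)}\|\Phi(s)\|_{\CC^{k+1}}\,\dd s.
\]

\begin{lemm}\label{l:volterra}
For $t\in\mathcal J$, $\psi\in\CC^\infty(M)$ and $N\geqslant0$,
\[
|\langle u(t),\bP\psi\rangle|\leqslant C\|u_0\|_k\|\psi\|_k\,\mathcal E(t),\qquad\|\Phi(t)\|_{\CC^N}\leqslant C_N\|u_0\|_k\,\mathcal E(t).
\]
\end{lemm}

\begin{proof}
Differentiating $s\mapsto\langle u(s),(\bP\psi)\circ\varphi_{t-s}\rangle$ gives Duhamel's formula
\[
\langle u(t),\bP\psi\rangle=\langle u_0,(\bP\psi)\circ\varphi_t\rangle+\int_0^t\bigl\langle u_0\circ\Psi_{0,s},\,X_{\Phi(s)}\bigl((\bP\psi)\circ\varphi_{t-s}\bigr)\bigr\rangle\,\dd s.
\]
We bound the first term by \eqref{eq:mixing}, noting that $\vartheta\geqslant\sigma$. We bound the integrand by Proposition~\ref{p:bilinear}, noting that $\|X_{\Phi(s)}\|_k\leqslant C\|\Phi(s)\|_{\CC^{k+1}}$. This proves the first inequality.

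For the second, take $\psi=\partial_x^\alpha K(x,\pi(\cdot))$, where $|\alpha|\leqslant N$ and the derivatives are computed in a fixed finite atlas of $\Sigma$. The measure $\pi_*\rL_1$ is a multiple of $\mathrm{vol}_{\mathrm g}$, so $\bQ\psi=0$ by \eqref{eq:meanzero}. Thus $\partial_x^\alpha\Phi(t,x)=\langle u(t),\bP\psi\rangle$, and the first inequality applies.
\end{proof}

By the lemma, on $\mathcal J$ we have
\[
\mathcal E'=-\sigma\mathcal E+\|\Phi\|_{\CC^{k+1}}\leqslant-(\sigma-C_{k+1}\varepsilon)\,\mathcal E,\qquad\mathcal E(0)=1.
\]
In view of \eqref{eq:sigma}, we may assume that $\sigma-C_{k+1}\varepsilon\geqslant\vartheta_0r_0$. Then
\begin{equation}\label{eq:decay}
\mathcal E(t)\leqslant e^{-\vartheta_0r_0t},\qquad t\in\mathcal J.
\end{equation}
Using the lemma again, we find $\int_0^s\|\dd\Phi(t)\|_{L^\infty}\,\dd t\leqslant C\varepsilon$ for all $s\in\mathcal J$. If $C\varepsilon<\delta$, the interval $\mathcal J$ cannot have a largest element, so $\mathcal J=[0,\infty)$. Lemma~\ref{l:volterra} and \eqref{eq:decay} now give \eqref{eq:main2}, together with
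\begin{equation}\label{eq:Ppart}
|\langle u(t),\bP\psi\rangle|\leqslant Ce^{-\vartheta_0r_0t}\|u_0\|_k\|\psi\|_k,\qquad t\geqslant0.
\end{equation}

\subsection{End of the proof}
It remains to treat $\langle u(t),\bQ\psi\rangle=\langle\bQ u(t),\psi\rangle$. The functions $\bQ u(t)$ depend only on $r$, are supported in $S_1$ and are bounded by $\|u_0\|_{L^\infty}$. Along some sequence $t_j\to\infty$ they converge weakly-$*$ in $L^\infty$ to a function with the same properties. We write this limit as $h_{+\infty}\circ\rH$, with $h_{+\infty}\in L^\infty_{\mathrm{comp}}(\R_{>0})$. Since $X\bQ\psi=0$, estimate \eqref{eq:main2} yields
\[
\Bigl|\frac{\dd}{\dd t}\langle u(t),\bQ\psi\rangle\Bigr|=\bigl|\langle u(t),X_{\Phi(t)}\bQ\psi\rangle\bigr|\leqslant Ce^{-\vartheta_0r_0t}\|u_0\|_k^2\,\|\psi\|_1.
\]
Integrating from $t$ to $t_j$ and letting $j\to\infty$, we obtain
\[
\bigl|\langle u(t),\bQ\psi\rangle-\langle h_{+\infty}\circ\rH,\psi\rangle\bigr|\leqslant Ce^{-\vartheta_0r_0t}\|u_0\|_k^2\,\|\psi\|_1.
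\]
Adding \eqref{eq:Ppart} gives \eqref{eq:main1}, and Theorem~\ref{t:main} is proved.\qed

\end{document}
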